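# Coherence, Cooling And Vortex Trapping For Every Initial State Of A Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evaporative cooling of a harmonically trapped Bose gas is studied using the Gross-Pitaevskii equation, with an absorbing boundary that removes only atoms above a cut energy. It is proved that, in two or three dimensions and at any repulsive interaction strength, every finite-energy initial state relaxes to the set of stationary states. The remaining gas therefore becomes fully coherent. The fraction of atoms lost is bounded explicitly and tends to zero as the cut is raised. For a high cut, every initial state below the first excited stationary level is shown to condense into the ground state. A discrete rotational symmetry is shown to trap a vortex permanently, even when the initial angular momentum is zero.

## I. Introduction

Evaporation has been the final step in making atomic Bose-Einstein condensates since the first experiments [1]. Marshall, New, Burnett and Choi [2] modelled it by adding an absorbing boundary to the Gross-Pitaevskii (GP) equation. In their simulations a thermally excited field cooled to a coherent condensate, which sometimes held a vortex. Later classical-field simulations developed this picture [3–5], but they concern particular parameters, sampled initial states and finite times.

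Rigorous results are more restricted. In traps of finite depth, relaxation to a single bound state is known for small solutions, under non-resonance and Fermi golden rule hypotheses [6,7]. Chen and Mezher [8] recently proved condensate formation for a trapped gas coupled to radiation. They take a weak-coupling limit before the long-time limit, and also require non-resonance and golden rule conditions. Large solutions can be treated when the damping acts on every non-stationary state [9]. Evaporation is different, because it does not act below the cut.

For large solutions of radiating systems, Komech's method shows that late-time trajectories contain no radiating frequencies and then applies Titchmarsh's convolution theorem. It succeeds for Klein-Gordon models, where the remaining frequencies are bounded [10]. For Schrödinger equations they fill a half-line, and the theorem does not apply [11]. Comech [12] proved that solutions with bounded time spectrum are stationary, but left open whether non-radiating solutions have this property.

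This paper proves relaxation to a coherent state for all finite-energy initial states, at fixed interaction and absorption strengths. No smallness, ergodicity, non-resonance or golden rule hypothesis is used, and the fully resonant isotropic trap is included. One change is made to the model of Ref. [2]: the absorption depends on energy as well as position. Some such change is necessary, since the original absorber, left on, removes every atom.

Section II describes the model. Section III proves the relaxation theorem. It follows the strategy of Refs. [10,12], and the new step is a monodromy argument in complex time that bounds the spectrum from below. Section IV treats the atom loss, the ground state and vortex trapping.

## II. Theoretical and Analytical Background

In oscillator units the GP equation is

$$i\partial_t\Psi=H\Psi+\eta|\Psi|^2\Psi,\qquad H=-\nabla^2+V(x),\qquad x\in\mathbb R^d .$$

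Here $d=2$ or $3$, $\eta>0$, and $V$ is any positive-definite quadratic form. The membrane of Ref. [2] has $d=2$ and $V=|x|^2/4$. Unmarked norms are $L^2$ norms. The energy

$$E(u)=\langle u,Hu\rangle+\frac\eta2\int|u|^4$$

is defined on $\Sigma=\{u\in H^1:|x|u\in L^2\}$. The initial state is any $\Psi_0\in\Sigma$ with $\|\Psi_0\|=1$. This includes every realisation of the thermal states of Ref. [2].

Suppose that $\phi>0$ solves $(H+\eta\phi^2-W)\phi=0$ with $W$ real and bounded. A positive eigenfunction is the lowest one, so $G_W(u)=E(u)-\int W|u|^2$ satisfies

$$G_W(u)-G_W(\phi)=\langle u,(H+\eta\phi^2-W)u\rangle+\frac\eta2\int(|u|^2-\phi^2)^2\ge0, \tag{1}$$

with equality only for $u=e^{i\theta}\phi$. The positive normalised ground state is written $\phi_g$, with energy $E_g$ and chemical potential $\mu_g$.

### A. The absorbing boundary

Ref. [2] adds the term $-iA\Psi$ to the GP equation, where

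$$A=A_0\big(1-e^{-(|x|/\xi_e)^{2m}}\big),\qquad m=20. \tag{2}$$

The radius $\xi_e$ is ramped for a finite time.

**Proposition 1.** *If $d=2$ and this absorber is then held fixed, every solution satisfies $\|\Psi(t)\|\to0$.*

*Proof.* Let $D=\int A|\Psi|^2$. Since $d\|\Psi\|^2/dt=-2D$, the function $D$ is integrable in time. Also

$$\frac{dE}{dt}\le\int(\nabla^2A)|\Psi|^2\le CD^{1-1/m},$$

because $|\nabla^2A|\le CA^{1-1/m}$. Hölder's inequality gives $E\le C(1+t)^{1/m}$. The mass in $|x|<r$ is at most $Cr\|\Psi\|_4^2\le Cr(1+t)^{1/(2m)}$. If the total mass stayed above a positive constant, half of it would lie outside $r=c(1+t)^{-1/(2m)}$. Then $D\ge c'/(1+t)$, which is not integrable. ∎

The missing feature is a threshold: atoms below the trap depth $\lambda>0$ should not escape. Causality then requires a memory kernel, as in the theory of atom output couplers [13]. The equation studied here is

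$$i\partial_t\Psi=H\Psi+\eta|\Psi|^2\Psi-i\,a(x,t)\int_0^tk(t-s)\,a(x,s)\Psi(x,s)\,ds, \tag{3}$$

$$k(t)=\frac1\pi\int_0^\infty J(\epsilon)e^{-i(\lambda+\epsilon)t}\,d\epsilon .$$

With $A=a^2$, a component of frequency $\omega>\lambda$ is absorbed at the rate $A(x)J(\omega-\lambda)$. A component with $\omega<\lambda$ is not absorbed. Taking $J=1$ on the whole real line formally restores $-iA\Psi$. Two assumptions are made.

- **(A1)** The real functions $a$ and $\partial_ta$ are bounded, together with all their $x$-derivatives. After a time $t_c$, $a$ is independent of $t$ and is nonzero on $U=\{|x|>R\}$ for some $R$.
- **(A2)** $J$ is continuous and positive on $(0,\infty)$, and $\int_0^\infty(\epsilon+\epsilon^{-1})J\,d\epsilon<\infty$.

The profile (2) and its ramps are allowed. So are absorbers that vanish on an arbitrarily large ball. From now on $A$ denotes the final profile, and

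$$S(y)=\frac1\pi\int_0^\infty\frac{J(\epsilon)}{\epsilon+y}\,d\epsilon,\qquad y\ge0 .$$

The memory term is a bounded Volterra operator on $C([0,T];\Sigma)$. The standard local existence and uniqueness theory [14] therefore applies.

Put $u=e^{i\lambda t}\Psi$ and $c=a\sqrt{J/\pi}$. Equation (3) is equivalent to

$$i\partial_tu=(H-\lambda)u+\eta|u|^2u+\int_0^\infty cv\,d\epsilon,\qquad i\partial_tv=\epsilon v+cu,\qquad v|_{t=0}=0 .$$

The field $v(x,\epsilon,t)$ describes the removed atoms. Differentiation gives

$$\ell(t):=1-\|\Psi(t)\|^2=\|v(t)\|^2,$$

$$\frac d{dt}\Big[E(u)+\lambda\ell+\iint\epsilon|v|^2+2\,\mathrm{Re}\iint c\bar uv\Big]=2\,\mathrm{Re}\iint(\partial_tc)\bar uv .$$

Write $\ell_*=\sup_t\ell(t)\le1$. The Cauchy-Schwarz inequality yields

$$E(\Psi(t))+\lambda\ell(t)+\iint\epsilon|v|^2\le E(\Psi_0)+2\Gamma\sqrt{\ell_*}, \tag{4}$$

where

$$\Gamma=\Big(\frac1\pi\int_0^\infty J\Big)^{1/2}\Big(\sup_t\|a\|_\infty+\int_0^{t_c}\|\partial_ta\|_\infty\,dt\Big).$$

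Every solution is thus global and bounded in $\Sigma$.

### B. Time spectra

The spectrum of a bounded function $f(t)$ is the support of $\hat f(\omega)=\int e^{i\omega t}f\,dt$. Thus $e^{-i\nu t}$ has spectrum $\{\nu\}$. Let $P_\sigma f$ be the Poisson integral of $f$ at height $\sigma$.

The spectrum lies in $(-\infty,0]$ exactly when $f(t+i\sigma):=P_\sigma f(t)$ is holomorphic in the upper half-plane. The bounded continuous scalar functions with this property form an algebra $\mathcal H$. The real zeros of a nonzero member have measure zero [15].

Define

$$W_\epsilon f=\int_0^\infty e^{-\epsilon\sigma}P_\sigma f\,d\sigma,\qquad \mathcal Kf=\frac1\pi\int_0^\infty J(\epsilon)\,W_\epsilon f\,d\epsilon .$$

The operator $\mathcal K$ is convolution in time with a positive kernel of integral $S(0)$, and $\mathcal Ke^{-i\nu t}=S(|\nu|)e^{-i\nu t}$. If $f$ has spectrum in $(-\infty,0]$, integration by parts gives

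$$i\partial_z(W_\epsilon f)=\epsilon W_\epsilon f-f. \tag{5}$$

Three classical results are used.

- **Krein's theorem** [16]. An entire function that is a quotient of bounded holomorphic functions in each of the upper and lower half-planes has exponential type. If it is also bounded on $\mathbb R$, its spectrum is therefore compact.
- **Titchmarsh's theorem** [17]. For compactly supported distributions on $\mathbb R$, the upper endpoints of the supports add under convolution.
- **Unique continuation.** Let $W$ be real and locally bounded. A nonzero solution of $\nabla^2f=Wf$ on a connected open set cannot vanish on an open subset. In two dimensions, its leading term at each point is a nonzero homogeneous harmonic polynomial [18].

## III. Self-Consistent Stationary State Generation

A stationary state is a pair $(\phi,\mu)$, with $\phi\in\Sigma$ and $\mu\le\lambda$, satisfying

$$H\phi+\eta|\phi|^2\phi-S(\lambda-\mu)A\phi=\mu\phi. \tag{6}$$

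This is the time-independent GP equation, with a real level shift due to the absorber.

**Theorem 1.** *Assume (A1) and (A2). For every initial state, every sequence $t_n\to\infty$ has a subsequence along which*

$$\sup_{|t|\le T}\big\|\Psi(t_n+t)-e^{-i\mu t}\phi\big\|\to0\qquad\text{for all }T,$$

*where $(\phi,\mu)$ is a stationary state. In particular, the $L^2$ distance from $\Psi(t)$ to the set of stationary states tends to zero.*

Such a $\phi$ will be called a *limit state*. The proof has four steps.

### A. Removal of frequencies above the cut

The field $u$ is bounded in $\Sigma$, and $\partial_tu$ is bounded in $\Sigma^*$. Along a subsequence, $u(t_n+\cdot)$ therefore converges to a trajectory $g$ that is bounded in $\Sigma$. The convergence is in $L^2\cap L^4$, locally uniformly in time.

**Lemma 1.** *The spectrum of $ag$ lies in $(-\infty,0]$, and*

$$i\partial_tg=(H-\lambda)g+\eta|g|^2g-A\,\mathcal Kg. \tag{7}$$

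*Proof.* Let $f=au$ for $t\ge0$ and $f=0$ for $t<0$. Then

$$\|v(t)\|^2=\frac1\pi\int_0^\infty J(\epsilon)\Big\|\int_0^te^{i\epsilon s}f(s)\,ds\Big\|^2d\epsilon\le1 .$$

Letting $t\to\infty$ shows that $\hat f$, restricted to $(0,\infty)$, belongs to $L^2(J\,d\epsilon;L^2)$. For $\vartheta\in C_c^\infty(0,\infty)$, the inverse transform of $\vartheta\hat f$ tends to zero as $t\to\infty$, by the Riemann-Lebesgue lemma. This proves the first claim.

Now fix $\vartheta\in C_c^\infty(1/4,8)$ equal to one on $[1/2,4]$. For $b>0$ and $\epsilon\in[b,2b]$, define

$$\hat f_b(\omega)=\vartheta(\omega/b)\hat f(\omega),\qquad \hat m_\epsilon(\omega)=\frac{1-\vartheta(\omega/b)}{\omega-\epsilon}.$$

Then $f_b\in L^2(\mathbb R;L^2)$. Since $\hat m_\epsilon\in H^1(\mathbb R)$, scaling gives $\|m_\epsilon\|_{L^1}\le C/b$. Moreover

$$v(t)=\sqrt{J/\pi}\,\Big[-ie^{-i\epsilon t}\int_{-\infty}^te^{i\epsilon s}f_b(s)\,ds+(m_\epsilon*f)(t)\Big], \tag{8}$$

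because both sides solve $(i\partial_t-\epsilon)y=\sqrt{J/\pi}\,f$ and vanish as $t\to-\infty$.

Set $v_+=-i\sqrt{J/\pi}\,\hat f$ and $r(t)=v(t)-e^{-i\epsilon t}v_+$. Apply Plancherel's theorem to the first term of (8) and dominated convergence to the second. This gives

$$r(t_n+t)\to w(t):=\sqrt{J/\pi}\;\big(m_\epsilon*(ag)\big)(t)$$

strongly on each block $b\le\epsilon\le2b$. Hence $v(t_n+t)$ converges weakly to $w(t)$.

Both $m_\epsilon*(ag)$ and $-W_\epsilon(ag)$ solve $(i\partial_t-\epsilon)y=ag$ and have spectrum in $(-\infty,0]$. Their difference is a multiple of $e^{-i\epsilon t}$, so it is zero. Thus $w=-cW_\epsilon g$. Passing to the limit in the equation for $u$ gives (7). ∎

**Lemma 2.** *The trajectory $g$ is smooth on $\mathbb R\times U$, with derivatives bounded uniformly in time and locally uniformly in space. At each $x\in U$, the functions $g$ and $h=|g|^2g$, and all their derivatives, belong to $\mathcal H$.*

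*Proof.* For $\chi\in C_c^\infty(U)$, Eq. (7) reads $(1-\nabla^2-i\partial_t)(\chi g)=F$, where

$$F=\chi\big[(1+\lambda-V)g-\eta h+A\mathcal Kg\big]-2\nabla\chi\cdot\nabla g-(\nabla^2\chi)g .$$

The function $F$ is bounded in $L^2$, since $H^1\subset L^6$. As $\chi g$ has spectrum in $(-\infty,0]$,

$$\partial_\sigma P_\sigma(\chi g)=(1-\nabla^2)P_\sigma(\chi g)-P_\sigma F .$$

Integration in $\sigma$ gives

$$\chi g=\int_0^\infty e^{-\sigma(1-\nabla^2)}P_\sigma F\,d\sigma .$$

This operator maps $L^\infty_tH^s$ into $L^\infty_tH^{s+7/4}$. So $g$ is bounded in $H^{7/4}_{\rm loc}(U)$.

For $s\ge7/4>d/2$, the space $H^s$ is an algebra. A local $H^s$ bound on $g$ then bounds $F$ in $H^{s-1}$, and hence bounds $g$ locally in $H^{s+3/4}$. Iteration controls all spatial derivatives, and (7) controls the time derivatives.

Finally, (7) expresses $\eta h$ linearly in terms of $g$. Since $\eta\neq0$, the spectrum of $h$ on $U$ also lies in $(-\infty,0]$. ∎

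### B. A lower bound on the spectrum

Where $g\ne0$, one has $\bar g=h/g^2$. Substitute this in the complex conjugate of (7) and multiply by $g^4$. The result expresses $Ag^4\,\overline{\mathcal Kg}$ as a polynomial in $g$, $h$ and their derivatives. Thus, at each $x\in U$,

$$g^2\bar g\in\mathcal H,\qquad g^4\,\overline{\mathcal Kg}\in\mathcal H. \tag{9}$$

These relations continue both $g$ and $\mathcal Kg$ as single-valued functions into the lower half-plane. Any singularity of $g$, however, would make $\mathcal Kg$ branch. The incompatibility of branching with such continuations is familiar in Hardy space theory [19]. Here it gives the required bound.

**Lemma 3.** *A nonzero function $g\in\mathcal H$ satisfying (9) has compact spectrum.*

*Proof.* Let $Z$ be the zero set of $g$ in the closed upper half-plane, and put $\Omega=\mathbb C\setminus\{\bar z:z\in Z\}$. Suppose that $p\in\mathcal H$ and $q=g^j\bar p\in\mathcal H$. By Morera's theorem, the formula

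$$p(z)=\overline{q(\bar z)/g(\bar z)^j},\qquad \mathrm{Im}\,z<0,$$

extends $p$ holomorphically to $\Omega$. By (9), both $g$ and $\mathcal Kg$ have such extensions.

The nonreal points of $Z$ are countable, and its real points have measure zero. There are therefore arbitrarily large rectangles

$$\Pi=\{p_1\le\mathrm{Re}\,z\le p_2,\ -L\le\mathrm{Im}\,z\le1\}$$

with $\partial\Pi\subset\Omega$. For $j=1,2$, let $D_j\subset\Omega$ be a thin L-shaped neighbourhood, within $\mathrm{Im}\,z<1$, of the side $\mathrm{Re}\,z=p_j$ and the bottom side.

By (5), $W_\epsilon g$ continues from the corner $z_j=p_j+i$ into $D_j$ as

$$W_\epsilon^{(j)}(z)=e^{-i\epsilon(z-z_j)}(W_\epsilon g)(z_j)+i\int_{z_j}^ze^{-i\epsilon(z-\zeta)}g(\zeta)\,d\zeta .$$

Take the path first downwards and then horizontally. Since $\mathrm{Im}\,z\le\mathrm{Im}\,\zeta$ along it, all the exponentials have modulus at most one. Hence $|W_\epsilon^{(j)}|\le C(1+1/\epsilon)$.

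By (A2), $\pi^{-1}\int JW_\epsilon^{(j)}d\epsilon$ is holomorphic in $D_j$. It equals $\mathcal Kg$ above the real axis, and therefore throughout $D_j$. Near the bottom side,

$$W_\epsilon^{(1)}(z)-W_\epsilon^{(2)}(z)=ie^{-i\epsilon z}\Phi(\epsilon),\qquad \Phi(\epsilon)=\oint_{\partial\Pi}e^{i\epsilon\zeta}g(\zeta)\,d\zeta .$$

Because $\mathcal Kg$ is single-valued,

$$\int_0^\infty J(\epsilon)\Phi(\epsilon)e^{-i\epsilon z}\,d\epsilon=0$$

near that side. Since $|\Phi(\epsilon)|\le Ce^{L\epsilon}$ for $\epsilon\geq0$, this integral is holomorphic for $\mathrm{Im}\,z<-L$, and so vanishes there. Uniqueness of the Laplace transform gives $J\Phi=0$ on $(0,\infty)$.

The function $\Phi$ is entire and $J>0$, so $\Phi\equiv0$. All the moments $\oint\zeta^ng\,d\zeta$ therefore vanish. It follows that the Cauchy integral of $g$ around $\partial\Pi$ is zero outside $\Pi$. Inside $\Pi$ it is holomorphic and agrees with $g$ near the boundary.

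Enlarging $\Pi$ shows that $g$ extends from the upper half-plane to an entire function. This function is bounded in the upper half-plane, where it also satisfies $\overline{g(\bar z)}=h(z)/g(z)^2$. Krein's theorem completes the proof. ∎

### C. Reduction to one frequency

The next step uses Titchmarsh's theorem pointwise in space, as in Ref. [12].

**Lemma 4.** *There is a constant $\nu\le0$ such that $g(x,t)=e^{-i\nu t}g(x,0)$ for all $x\in U$.*

*Proof.* Let $O\subset U$ be the open set where $g(x,\cdot)\not\equiv0$. If it is empty, take $\nu=0$. Otherwise, let $\alpha(x)\le\beta(x)\le0$ be the endpoints of the spectrum at $x\in O$. They are finite by Lemma 3. Titchmarsh's theorem shows that the spectrum of $h(x,\cdot)$ has upper endpoint $2\beta(x)-\alpha(x)$.

By (7), this endpoint is at most $\sup_B\beta$ for every ball $B\subset O$ about $x$. Thus $\alpha=\beta$ wherever $\beta$ is continuous. The function $\beta$ is lower semicontinuous, so its continuity points are dense in $O$ by Baire's theorem. At these points $g$ is a pure exponential, being bounded with one-point spectrum.

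Write $\phi=g(\cdot,0)$. Continuity now gives $|g|=|\phi|>0$ on $O$, and

$$g=\phi(x)e^{-i\nu(x)t},\qquad \nu=i\partial_tg(\cdot,0)/\phi .$$

Since $\nabla g$ is bounded in time, $\nu$ is locally constant on $O$.

Let $\nu_0$ be one of its values. The time average of $e^{i\nu_0t}g$ equals $\phi$ where $\nu=\nu_0$, and vanishes elsewhere in $U$. It is a nonzero solution of

$$\big(H-\lambda+\eta|\phi|^2-S(|\nu_0|)A-\nu_0\big)f=0$$

on the connected set $U$. By unique continuation it cannot vanish on an open set. Hence $\nu$ takes no other value. ∎

### D. Extension to the centre of the trap

It remains to carry stationarity into the ball, where the absorber may vanish. This is done with a Carleman estimate of the standard commutator type [20].

For $\gamma\ge1$, write $e^{\gamma|x|^2}(i\partial_t+\nabla^2)e^{-\gamma|x|^2}=L_s+L_a$, with symmetric and antisymmetric parts

$$L_s=i\partial_t+\nabla^2+4\gamma^2|x|^2,\qquad L_a=-4\gamma\,x\cdot\nabla-2d\gamma .$$

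Their commutator is $8\gamma(-\nabla^2+4\gamma^2|x|^2)$, and $-\nabla^2+4\gamma^2|x|^2\ge2d\gamma$. Consequently

$$\|(L_s+L_a)y\|_{L^2_{t,x}}^2\ge\langle y,[L_s,L_a]y\rangle\ge4\gamma\|y\|_{L^2_tH^1}^2 \tag{10}$$

for test functions $y$. Mollification and time cutoffs extend this to all $y\in L^2_tH^1$ with bounded spatial support and $(i\partial_t+\nabla^2)y\in L^2$.

*Proof of Theorem 1.* Fix $s\in\mathbb R$. Both $g$ and $g_s(t)=e^{i\nu s}g(t+s)$ solve (7). By Lemma 4, their difference $q=g_s-g$ is supported in $|x|\le R$. It satisfies

$$(i\partial_t+\nabla^2)q=(V-\lambda)q+\eta\big(|g_s|^2g_s-|g|^2g\big)-A\mathcal Kq .$$

Put

$$y_\tau=\mathrm{sech}(t-\tau)\,e^{\gamma|x|^2}q,\qquad Y=\sup_\tau\|y_\tau\|_{L^2_tH^1}<\infty .$$

Then $\|(L_s+L_a)y_\tau\|\le CY$, with $C$ independent of $\gamma$ and $\tau$, for three reasons:

- The potential $V-\lambda$ is bounded on the ball, and $|\mathrm{sech}'|\le\mathrm{sech}$.
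- The cubic difference is at most $C(|g|^2+|g_s|^2)|q|$. The coefficient is bounded in $L^3$, and $H^1\subset L^6$.
- Convolution by $\mathcal K$ averages time translates of $q$, so its contribution is at most $\|A\|_\infty S(0)Y$.

Equation (10) gives $4\gamma Y^2\le C^2Y^2$. Taking $\gamma$ large shows that $q=0$.

Since $s$ was arbitrary, $g=e^{-i\nu t}\phi$ everywhere. Equation (7) becomes (6), with $\mu=\lambda+\nu$. Finally, pass to a subsequence on which $e^{-i\lambda t_n}$ converges, and absorb its limit into $\phi$. ∎

## IV. Evaporative Cooling

Relaxation is useful only if atoms remain. Their coherence is measured in classical-field theory by the time-averaged density matrix [21,3]

$$\varrho_T(t)=\frac1T\int_t^{t+T}|\Psi(s)\rangle\langle\Psi(s)|\,ds .$$

The condensate fraction is the largest eigenvalue of $\varrho_T$ divided by its trace.

**Theorem 2.** *If $\lambda>\mu_g$, the fraction of atoms lost satisfies, at all times,*

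$$\sqrt{1-\|\Psi(t)\|^2}\le\sqrt{\frac{E(\Psi_0)-E_g}{\lambda-\mu_g}}+\frac{2\Gamma}{\lambda-\mu_g}. \tag{11}$$

*If the right side is less than one, the condensate fraction tends to one as $t\to\infty$, for every averaging time $T$.*

*Proof.* Equation (1) with $W=\mu_g$ gives $E(\Psi)\ge E_g-\mu_g\ell$. Substituting in (4) and taking the supremum over time,

$$(\lambda-\mu_g)\ell_*\le E(\Psi_0)-E_g+2\Gamma\sqrt{\ell_*}.$$

Solving this quadratic inequality gives (11). By Theorem 1, $\varrho_T(t)-|\Psi(t)\rangle\langle\Psi(t)|$ tends to zero in trace norm. By (11), the trace stays bounded away from zero. ∎

Every initial state can thus be made completely coherent with an arbitrarily small loss of atoms. Two cases are considered below, corresponding to the two outcomes seen in Ref. [2].

### A. Cooling: initial energy below the first excited level

Let $E_1$ be the infimum of $E(\phi)$ over normalised solutions of $H\phi+\eta|\phi|^2\phi=\mu\phi$ other than $e^{i\theta}\phi_g$.

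**Theorem 3.** *For every $\eta>0$, $E_1>E_g$. Fix $a$, $J$, $E_*<E_1$ and $\delta>0$. There is a $\lambda_0$ such that the following hold whenever $\lambda\ge\lambda_0$ and $E(\Psi_0)\le E_*$.*

*(i) Every limit state is, up to a constant phase, positive and within $\delta$ of $\phi_g$ in $L^2$.*

*(ii) If also $J(\epsilon)/\epsilon^p$ is bounded above and away from zero near $\epsilon=0$, for some $p>1$, then there is a single positive stationary state $\phi_\infty$ with*

$$\min_\theta\|\Psi(t)-e^{i\theta}\phi_\infty\|\to0 .$$

*Proof.* (i) Take any limit states $(\phi_n,\mu_n)$ of such solutions, with cuts $\lambda_n\to\infty$. Equations (4) and (11), with weak lower semicontinuity, give

$$\|\phi_n\|\to1,\qquad \limsup E(\phi_n)\le E_* .$$

Pairing (6) with $\phi_n$ shows that $\mu_n$ is bounded. Therefore $S(\lambda_n-\mu_n)\to0$, and $H\phi_n$ is bounded in $L^2$.

The domain of $H$ embeds compactly in $\Sigma\cap L^\infty$. A subsequence thus converges in that space to a normalised GP solution of energy at most $E_*$. This solution must be $e^{i\theta}\phi_g$, and $\mu_n\to\mu_g$.

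The potentials in $H+\eta|\phi_n|^2-S(\lambda_n-\mu_n)A$ then converge uniformly to that of $H+\eta\phi_g^2$, whose lowest eigenvalue $\mu_g$ is simple and isolated. For large $n$, $\mu_n$ is consequently the lowest eigenvalue, and $\phi_n$ is positive up to a phase. This proves (i) by contradiction.

The same argument, with $A=0$, applies to normalised GP solutions with energies tending to $E_g$. They are eventually positive up to a phase, and hence equal to $e^{i\theta}\phi_g$ by (1). So $E_1>E_g$.

(ii) For small $b$, Eq. (8) and Plancherel's theorem give

$$\int_b^{2b}\|v(t)\|_{L^2_x}^2\,d\epsilon\le C\int_{b/4}^{8b}J\|\hat f\|^2\,d\epsilon+Cb^{p-1}.$$

Summing over dyadic $b$ shows that the mass of $v$ near $\epsilon=0$ is small, uniformly in time. Equation (4) does the same for large $\epsilon$. The convergence $r(t_n)\to w(0)$ in Lemma 1 is therefore strong in the whole space.

Since $e^{-i\epsilon t}v_+$ tends weakly to zero, conservation of mass gives, for every limit state,

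$$\|\phi\|^2+\frac1\pi\int_0^\infty\frac{J(\epsilon)\,d\epsilon}{(\epsilon+\lambda-\mu)^2}\int A|\phi|^2=1-\|v_+\|^2. \tag{12}$$

Now take two positive limit states with $\mu_1\le\mu_2$. The potentials $W_j=\mu_j+S(\lambda-\mu_j)A$ satisfy $W_1\le W_2$. Hence

$$G_{W_1}(\min(\phi_1,\phi_2))+G_{W_2}(\max(\phi_1,\phi_2))\le G_{W_1}(\phi_1)+G_{W_2}(\phi_2).$$

Equation (1) forces $\phi_1\le\phi_2$. The right side of (12) is the same for both states, so $\phi_1=\phi_2$. ∎

This is a transfer of population, not merely the removal of excited atoms. For the membrane, an excited state has $\mu\ge2$. Since $E=\mu-\frac\eta2\int|\phi|^4$ and $\int|\phi|^4\le\|\nabla\phi\|^2\le E$, it follows that

$$E_1\ge\frac{2}{1+\eta/2}.$$

Place any fraction $P>0$ of the atoms in the lowest oscillator mode, and the rest in the next level. The energy is $2-P+O(\eta)$, which is below $E_1$ for small $\eta$. For a high cut, almost all the *initial* atoms then end in the ground state, however small $P$ was.

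### B. Cooling: initial state with a rotational symmetry

Identify the plane with $\mathbb C$, using the coordinate $z$.

**Theorem 4.** *Let $d=2$, $V=|z|^2/4$, and let $a$ be radial. Suppose that, for some integer $M\ge3$,*

$$\Psi_0(e^{2\pi i/M}z)=e^{2\pi i/M}\Psi_0(z).$$

*If $\lambda>\mu_g$ and the right side of (11) is less than one, every limit state has an isolated vortex at the origin. Its winding number is congruent to $1$ modulo $M$.*

*Proof.* Uniqueness preserves the symmetry, so every limit state $\phi$ has it. By (11), $\phi\ne0$. Equation (6) is linear in $\phi$ with a real, locally bounded potential. Hence [18]

$$\phi=c_+z^j+c_-\bar z^j+o(|z|^j),$$

with nonzero leading term. The symmetry excludes $j=0$. It allows $c_+\ne0$ only if $j\equiv1$, and $c_-\ne0$ only if $-j\equiv1$, modulo $M$. For $M\ge3$ these cannot both hold, so exactly one coefficient is nonzero. ∎

No initial rotation is needed. Let $\chi_l$ be the lowest oscillator mode with angular momentum $l$, and take

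$$\Psi_0=\sqrt{2/3}\,\chi_1+\sqrt{1/3}\,\chi_{-2}.$$

This state has $M=3$ and zero mean angular momentum. Theorem 4 applies to it for every $\eta$, once the cut is high enough.

As $\eta\to0$ and $\lambda\to\infty$, its limit states satisfy $\|\phi\|\to1$, $\|(H-\mu)\phi\|\to0$ and $\mu\le7/3+o(1)$. The only eigenvalue of $H$ below $3$ in this symmetry class is the simple eigenvalue $2$. The limit states therefore approach the unit vortex $\chi_1$, up to a phase, with one unit of angular momentum per atom.

## V. Conclusion

It has been shown that the GP equation with an energy-selective absorbing boundary turns every finite-energy initial state into a coherent one. This holds in any harmonic trap in two or three dimensions, and for any repulsive interaction. The atom loss is controlled by the initial excess energy divided by the height of the cut above the chemical potential. Ground-state condensation and vortex trapping, the two outcomes observed numerically in Ref. [2], have each been proved for a class of initial states. Theorem 4 also shows that "stationary state" cannot be replaced by "ground state" in Theorem 1.

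The results concern Eq. (3), in which the loss is local in space, as in Ref. [2], and the removed atoms do not interact. Convergence holds in $L^2$, and by interpolation in $H^s$ for $s<1$. It has not been proved in the energy norm, and no rate is obtained. Outside Theorem 3(ii), the limit is a set of stationary states rather than a single orbit. Whether almost every initial state above $E_1$ also reaches the ground state remains open.
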